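\documentclass[12pt,oneside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\define}{\overset{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nilpotent groups of degree $n$ and class $c$]{The maximum size of a
transitive or irreducible nilpotent group of degree $\boldsymbol{n}$ and class
$\boldsymbol{c}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
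\keywords{Nilpotent group, transitive group, irreducible linear group, index of
the centre, augmentation ideal}
\subjclass[2020]{Primary 20B35, 20H20; secondary 20D15, 20C05}

\begin{abstract}
For all positive integers $n$ and $c$ we determine the maximum order of a
transitive permutation group of degree $n$ and nilpotency class at most $c$.
Crestani and Spiga (2014) solved this problem for $c=2$ and gave bounds for
larger $c$. The maximum is multiplicative in $n$. For $n=p^k$ it is
$p^{M_p(k,c)}$, where $M_p(k,c)$ is the largest value of
\[
\sum_{i=1}^{k}\bigl|\{\ba\in\{0,\ldots,p-1\}^k:\ a_1w_1+\cdots+a_kw_k<w_i\}\bigr|
\]
over all integers $1\le w_1\le\cdots\le w_k\le c$. A closed formula for
$M_p(k,c)$ is obtained when $p\ge c$. The same method gives, in closed form and
for all $n$ and $c\ge2$, the best possible bound in Suprunenko's theorem on the
index of the centre of an irreducible nilpotent linear group of degree $n$ and
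class at most $c$. We also derive a sharp version, for groups of given class, of
Dixon's bound $2^{n-1}$ for nilpotent permutation groups.
\end{abstract}

\maketitle

\section*{Contents}

\begin{enumerate}[1.]
\item Introduction
\item Preliminaries
\item The passage to monomial groups and to prime power degree
\item Transitive $p$-groups
\item Irreducible nilpotent groups: the index of the centre
\item The function $M_p(k,c)$
\item Two illustrative examples
\item Open questions
\end{enumerate}

\section{Introduction}

In 1967 Dixon \cite{Di67} showed that a nilpotent permutation group of degree
$n$ has order at most $2^{n-1}$. When $n$ is a power of $2$, this bound is
attained by a transitive group of nilpotency class $n/2$. At the other extreme,
a transitive abelian group of degree $n$ has order $n$. The range in between is
described by the function
\[
f(n,c)\define\max\{|G|: G\text{ is transitive of degree $n$ and of class at most $c$}\}.
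\]

The problem of finding $f(n,c)$ was taken up by Crestani and Spiga \cite{CS14}.
They were led to it by work on stabilizers in vertex-transitive graphs, where the
case $c=3$ is needed. They showed that $f(n,c)$ is multiplicative in $n$, and
that
\[
\log_p f(p^k,2)=k+\left\lfloor\frac{k^2}{4}\right\rfloor
\]
for every prime $p$ \cite[Theorems 1.2 and 1.3]{CS14}. For general $c$ they
bounded $\log_p f(p^k,c)$ from below by a polynomial of degree $c$ in $k$, and
from above \cite[Theorem 1.5]{CS14} by a function with leading term
\begin{equation}\label{eq:CS}
\frac{(c-1)^{c-1}}{c^{c}}\,k^{c}.
\end{equation}
Their results leave the value of $f(n,c)$ open for $c\ge3$.

The corresponding problem for linear groups is older. In the 1950s Suprunenko
proved that if $G$ is an irreducible subgroup of $\GL_n(F)$ of class at most $c$,
then the index of the centre $Z(G)$ is bounded in terms of $n$ and $c$ (see
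\cite{Su54}, \cite{Su55} and the account in \cite{Su76}). We denote the best such
bound, taken over all fields $F$, by $\rho(n,c)$. The values $\rho(n,2)=n^2$ and,
for $p$ prime and $c\ge2$, $\rho(p,c)=p^{c}$ are classical; for groups of prime
degree see \cite{Su52}. The index of the centre is also the subject of a note by
Zakir'yanov \cite{Za83}.\footnote{We have not been able to consult the text of
\cite{Za83}, and so cannot exclude an overlap between it and
Theorem~\ref{thm:lin}.}

In this paper we determine both functions. We begin with the permutation groups
that turn out to be largest.

Fix a prime $p$. A \emph{type} of length $k$ is a sequence
$\bw=(w_1,\ldots,w_k)$ of integers with $1\le w_1\le\cdots\le w_k$. A vector
$\ba=(a_1,\ldots,a_k)$ of nonnegative integers has \emph{degree}
$|\ba|=\sum a_i$ and \emph{weight} $\ba\cdot\bw=\sum a_iw_i$. It is
\emph{reduced} if $a_i<p$ for all $i$. Put
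\begin{equation}\label{eq:T}
A_i(\bw)\define\{\ba: \ba\text{ is reduced and }\ba\cdot\bw<w_i\},
\qquad
T_p(\bw)\define\sum_{i=1}^{k}|A_i(\bw)|.
\end{equation}
Every $\ba\in A_i(\bw)$ satisfies $a_i=\cdots=a_k=0$.

Let $P(\bw)$ be the set of all maps from $\Fp^k$ to itself of the form
\[
(x_1,\ldots,x_k)\mapsto(x_1+f_1,\ldots,x_k+f_k),
\]
where $f_i$ is an $\Fp$-linear combination of the monomials
$x^{\ba}=x_1^{a_1}\cdots x_k^{a_k}$ with $\ba\in A_i(\bw)$. These maps are
permutations, because $f_i$ involves only $x_1,\ldots,x_{i-1}$. They include all
translations. The reduced monomials are linearly independent as functions on
$\Fp^k$, so
\[
|P(\bw)|=p^{T_p(\bw)}.
\]
We shall see in Lemma~\ref{lem:P} that $P(\bw)$ is a group of class at most
$w_k$. This leads us to define
\begin{equation}\label{eq:M}
M_p(k,c)\define\max\{T_p(\bw): \bw\text{ is a type of length $k$ with }w_k\le c\}.
\end{equation}

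\begin{theorem}\label{thm:perm}
Let $n$ and $c$ be positive integers, and let $n=\prod_p p^{k_p}$ be the prime
factorization of $n$. Then
\[
f(n,c)=\prod_{p\mid n}p^{M_p(k_p,c)},
\]
and the order of every transitive group of degree $n$ and class at most $c$
divides this number.
\end{theorem}

When $p\ge c$, the maximum in \eqref{eq:M} is given by the formula
\begin{equation}\label{eq:closed}
M_p(k,c)=d+(k-d)\binom{d+c-1}{c-1},\quad\text{where }d=k-\left\lceil\frac{k}{c}\right\rceil.
\end{equation}
For every prime $p$ and fixed $c$, the leading term of $M_p(k,c)$ is
\eqref{eq:CS} divided by $(c-1)!$. Both facts are proved in
Theorem~\ref{thm:M}.

For linear groups there is a closed formula at every prime. Put
\begin{equation}\label{eq:L}
L_p(k,c)\define k+\sum_{\ba}\left\lceil\frac{c-|\ba|}{p-1}\right\rceil,
\end{equation}
where $\ba$ runs over the reduced vectors of length $k$ with $0<|\ba|<c$. For
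instance,
\begin{align*}
L_p(k,c)&=\binom{k+c-1}{k}+k-1\quad\text{if }p\ge c,\\
L_2(k,c)&=k+\sum_{j=1}^{c-1}(c-j)\binom{k}{j}.
\end{align*}

\begin{theorem}\label{thm:lin}
Let $n=\prod_p p^{k_p}$ and $c\ge2$. Then
\[
\rho(n,c)=\prod_{p\mid n}p^{L_p(k_p,c)}.
\]
More precisely:
\begin{enumerate}[\rm(a)]
\item If $F$ is any field and $G$ is an irreducible subgroup of $\GL_n(F)$ of
class at most $c$, then $|G:Z(G)|$ divides this product.
\item If $F$ is algebraically closed and its characteristic does not divide $n$,
then $|G:Z(G)|$ equals this product for some finite group $G$ as in {\rm(a)}.
\end{enumerate}
\end{theorem}

In particular, if $\chi$ is an irreducible complex character of a finite group
$G$ of class at most $c$, then $|G:Z(\chi)|$ divides $\rho(\chi(1),c)$. This
extends to every class the relation $|G:Z(\chi)|=\chi(1)^2$ that holds in class
two.

Theorem~\ref{thm:perm} also yields a form of Dixon's bound that takes the class
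into account. For abelian groups the bound is $3^{n/3}$, by Bercov and Moser
\cite{BM65}.

\begin{corollary}\label{cor:Dixon}
Let $c\ge2$, and let $q$ be the least power of $2$ greater than $c$. Every
permutation group of degree $n$ and class at most $c$, transitive or not, has
order at most $2^{\,n-n/q}$. This order is attained whenever $q$ divides $n$.
\end{corollary}

The extremal groups are of familiar kinds, and the contribution of this paper
lies in the matching upper bounds. Triangular polynomial maps were used by
Kaloujnine \cite{Ka48} to describe the Sylow subgroups of symmetric groups.
Weighted maps of the same shape occur in Kawski's normal form \cite{Kw88} for
nilpotent Lie algebras of vector fields. The diagonal matrices in our extremal
linear groups are polynomial maps in the sense of Passi \cite{Pa79}. They are the
non-classical polynomials of Tao and Ziegler \cite{TZ12}, and also the diagonal
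gates of the Clifford hierarchy \cite{CGK17}.

For the upper bounds we filter a transitive group by means of its lower central
series, as is done in \cite{CS14}. We then regard each layer as a group of linear
forms on a permutation module, and evaluate these forms on a basis of the kind
introduced by Jennings \cite{Je41}. For a monomial linear group, the permutation
part and the diagonal part are estimated in terms of the same type. An injection
(Lemma~\ref{lem:inj}) then shows that whatever is gained in the first part is
lost in the second.

Section 2 contains notation and two short lemmas, and Section 3 reduces both
problems to prime power degree. Theorem~\ref{thm:perm} is proved in Section 4 and
Theorem~\ref{thm:lin} in Section 5. In Section 6 we evaluate $M_p(k,c)$ and deduce
Corollary~\ref{cor:Dixon}. Section 7 works through two small cases, and Section 8
lists some questions that remain.

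\section{Preliminaries}

Groups act on the right. We write $\gamma_1(G)=G$ and
$\gamma_{j+1}(G)=[\gamma_j(G),G]$, so that $G$ has class at most $c$ if and only
if $\gamma_{c+1}(G)=1$.

The set of nonnegative integers is $\N_0$. The $i$th unit vector is $\be_i$, and
$\one$ is the type $(1,\ldots,1)$.

We denote by $\Delta$ the augmentation ideal of the integral group ring of the
group under discussion. We shall use the standard fact (see \cite{Pa79}) that
\begin{equation}\label{eq:dim}
g\in\gamma_j(G)\ \Longrightarrow\ g-1\in\Delta^{j}.
\end{equation}

If $G$ acts on a finite set $\Omega$, then $\Z\Omega$ is the corresponding
permutation module. Its submodule $\Z\Omega\Delta^j$ is spanned by the elements
$v(h_1-1)\cdots(h_j-1)$ with $v\in\Z\Omega$ and $h_1,\ldots,h_j\in G$, and so
depends only on the permutation group induced on $\Omega$. If the action is
transitive, then $\Z\Omega\Delta$ consists of the elements whose coefficients
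have sum zero.

\begin{lemma}\label{lem:P}
If $\bw$ is a type of length $k$ with $w_k\le c$, then $P(\bw)$ is a transitive
group of degree $p^k$, order $p^{T_p(\bw)}$ and class at most $c$.
\end{lemma}

\begin{proof}
For $d\ge-1$, let $R_d$ be the space of functions $\Fp^k\to\Fp$ spanned by the
monomials of weight at most $d$. Replacing $x_i^p$ by $x_i$ lowers the weight, so
the reduced monomials of weight at most $d$ already span $R_d$. We have
$R_{-1}=0$ and $R_dR_e\subseteq R_{d+e}$.

If $g\in P(\bw)$, then expanding $\prod_i(x_i+f_i)^{a_i}$ shows that
\begin{equation}\label{eq:stab}
u\circ g-u\in R_{d-1}\quad\text{for all }d\ge0\text{ and }u\in R_d.
\end{equation}
Conversely, a permutation $g$ satisfying \eqref{eq:stab} lies in $P(\bw)$, as we
see by taking $u=x_i$ and $d=w_i$. The permutations satisfying \eqref{eq:stab}
form a group, so $P(\bw)$ is a group.

This group acts faithfully on $R_c$, which contains $x_1,\ldots,x_k$. By
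\eqref{eq:stab}, the module $R_c$ is annihilated by $\Delta^{c+1}$. Hence
$\gamma_{c+1}(P(\bw))=1$, by \eqref{eq:dim}. Transitivity and the order were
noted in Section 1.
\end{proof}

The next lemma is the means by which the class enters both upper bounds.

\begin{lemma}\label{lem:vanish}
Let a group $G$ act on a finite set $\Omega$, let $K$ be a normal subgroup of
$G$, and let $C$ be an abelian group. Suppose that $x\mapsto\varphi_x$ is a
homomorphism $K\to\Hom(\Z\Omega,C)$ such that
\begin{equation}\label{eq:equiv}
\varphi_x(vg)=\varphi_{gxg^{-1}}(v)\quad\text{for all }x\in K,\ g\in G,\ v\in\Z\Omega.
\end{equation}
If $\varphi_y$ is trivial for all $y\in K\cap\gamma_{j+1}(G)$, then $\varphi_x$ is
trivial on $\Z\Omega\Delta^j$ for all $x\in K$.
\end{lemma}

\begin{proof}
It follows from \eqref{eq:equiv} that
\begin{equation}\label{eq:comm}
\varphi_x(v(g-1))=\varphi_{gxg^{-1}x^{-1}}(v).
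\end{equation}
Applying this $j$ times, we obtain
$\varphi_x(v(h_1-1)\cdots(h_j-1))=\varphi_y(v)$ for some
$y\in K\cap\gamma_{j+1}(G)$.
\end{proof}

\section{The passage to monomial groups and to prime power degree}

The reductions in this section are known; see \cite[Section 2]{CS14} for
permutation groups and \cite{Su76} for linear groups. We include proofs, in the
form that we need.

\begin{proposition}\label{prop:permred}
Let $G$ be a transitive nilpotent group of degree $n=\prod_pp^{k_p}$. For each
prime $p$, the Sylow $p$-subgroup $G_p$ of $G$ has a faithful transitive action
of degree $p^{k_p}$.
\end{proposition}

\begin{proof}
We have $G=\prod_pG_p$, and a point stabilizer $H$ decomposes as
$H=\prod_p(H\cap G_p)$. Thus $|G_p:H\cap G_p|=p^{k_p}$. A normal subgroup of
$G_p$ contained in $H$ is normal in $G$, and is therefore trivial.
\end{proof}

If $F$ is algebraically closed and $G\le\GL_n(F)$ is irreducible, then $Z(G)$
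consists of scalars, by Schur's lemma. Adjoining the group $F^{*}$ of all nonzero
scalars changes neither the group $G/Z(G)$ nor the property of having class at
most $c$.

\begin{proposition}\label{prop:linred}
Let $F$ be algebraically closed, and let $G$ be an irreducible subgroup of
$\GL_n(F)$ of class at most $c$ that contains $F^{*}$. Then:
\begin{enumerate}[\rm(a)]
\item $F^n$ is the direct sum of a set $\Omega$ of $n$ lines that are permuted
transitively by $G$.
\item If $D$ is the kernel of the action on $\Omega$, then
\[
|D:F^{*}|\le|\Z\Omega\Delta:\Z\Omega\Delta^{c}|<\infty.
\]
\item If $n=\prod_pp^{k_p}$, then the Sylow $p$-subgroup of the finite group
$G/F^{*}$ is isomorphic to $G_p/F^{*}$ for some irreducible subgroup $G_p$ of
$\GL_{p^{k_p}}(F)$ that contains $F^{*}$ and has class at most $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We use induction on $n$, and may suppose that $n>1$. Then $G$ is not abelian,
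so there is a non-scalar $x\in G$ that is central modulo $F^{*}$. The subgroup
$\langle x,F^{*}\rangle$ is abelian and normal. By Clifford's theorem, $F^n$ is
the direct sum of its eigenspaces, $G$ permutes these transitively, and the
stabilizer of an eigenspace $W$ acts irreducibly on $W$. Since $W\ne F^n$, the
inductive hypothesis decomposes $W$ into lines. The $G$-translates of these lines
form the required set.

(b) For $x\in D$, let $\varphi_x\in\Hom(\Z\Omega,F^{*})$ send each line of
$\Omega$ to the eigenvalue of $x$ on that line. Then \eqref{eq:equiv} holds. Since
$\gamma_{c+1}(G)=1$, Lemma~\ref{lem:vanish} shows that $\varphi_x$ is trivial on
$\Z\Omega\Delta^c$. Moreover, $\varphi_x$ is trivial on $\Z\Omega\Delta$ if and
only if $x$ is scalar. Hence $D/F^{*}$ embeds in $\Hom(Q,F^{*})$, where
$Q=\Z\Omega\Delta/\Z\Omega\Delta^c$.

We may take $\Delta$ to be the augmentation ideal of the finite group $G/D$. Then
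$|G:D|\Delta\subseteq\Delta^2$, so the finitely generated abelian group $Q$ is
finite. Consequently $|\Hom(Q,F^{*})|\le|Q|$.

(c) Let $G_p$ be the preimage in $G$ of the Sylow $p$-subgroup of $G/F^{*}$. For
distinct primes $p$ and $r$, commutation defines a bimultiplicative map
$G_p/F^{*}\times G_r/F^{*}\to F^{*}$. This map is trivial, because the two groups
have coprime orders. So $G$ is the product of the pairwise commuting subgroups
$G_p$.

As $F$ is algebraically closed, it follows that $F^n$ is a tensor product of
irreducible $G_p$-modules $V_p$, one for each prime divisor of $|G:F^{*}|$. The
restriction of $F^n$ to $G_p$ is a sum of copies of $V_p$, so $G_p$ is faithful
on $V_p$. By (a), the $p$-group $G_p/F^{*}$ acts transitively on a set of
$\dim V_p$ lines. Thus $\dim V_p$ is a power of $p$, and it must be $p^{k_p}$.
For all other primes, $k_p=0$ and there is nothing to prove.
\end{proof}

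\begin{lemma}\label{lem:field}
Let $F$ be a field with algebraic closure $\overline F$. Every irreducible
subgroup $G$ of $\GL_n(F)$ is isomorphic to an irreducible subgroup of
$\GL_m(\overline F)$, for some divisor $m$ of $n$.
\end{lemma}

\begin{proof}
The $F$-algebra $R$ spanned by $G$ has a faithful simple module. Hence it is the
ring of $r\times r$ matrices over a division algebra, say of dimension $s^2$ over
its centre $K$, and $n=rs^2[K:F]$. Embed $K$ in $\overline F$. Then $R$ embeds in
$R\otimes_K\overline F$, which is the ring of $rs\times rs$ matrices over
$\overline F$ and is spanned over $\overline F$ by $G$. We may therefore take
$m=rs$.
\end{proof}

\section{Transitive $p$-groups}

In this section $G$ is a transitive $p$-group of class at most $c$ on a set
$\Omega$ of size $p^k$, where $k\ge1$, and $H$ is the stabilizer of a point. We
abbreviate $\gamma_j(G)$ to $\gamma_j$.

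Consider the chain
\[
G=\gamma_1H\ge\gamma_2H\ge\cdots\ge\gamma_{c+1}H=H.
\]
Since $[\gamma_j,G]=\gamma_{j+1}$, each term is normal in the preceding one. We
can therefore refine the chain, omitting repetitions, to
\[
G=H_0>H_1>\cdots>H_k=H,
\]
where $H_i$ is normal of index $p$ in $H_{i-1}$. For $1\le i\le k$, let $w_i$ be
the integer such that
\begin{equation}\label{eq:w}
\gamma_{w_i+1}H\le H_i<H_{i-1}\le\gamma_{w_i}H.
\end{equation}
Then $\bw=(w_1,\ldots,w_k)$ is a type with $w_k\le c$. We call it the \emph{type
of $G$}.

By \eqref{eq:w} and the modular law, $H_{i-1}=(H_{i-1}\cap\gamma_{w_i})H$. So we
can choose $g_i\in H_{i-1}\cap\gamma_{w_i}$ with $g_i\notin H_i$. By
\eqref{eq:dim},
\begin{equation}\label{eq:gi}
g_i-1\in\Delta^{w_i}.
\end{equation}

Let $\Omega_i$ be the set of right cosets of $H_i$ in $G$, and let
$\omega_i\in\Omega_i$ be the coset $H_i$. We identify $\Omega_k$ with $\Omega$.
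Let $S_i$ be the set of reduced vectors $\ba\in\N_0^k$ with
$a_{i+1}=\cdots=a_k=0$. For a reduced vector $\ba$, put
\[
g_{\ba}\define g_k^{a_k}\cdots g_1^{a_1},\qquad
u_{\ba}\define(g_k-1)^{a_k}\cdots(g_1-1)^{a_1}.
\]

\begin{lemma}\label{lem:basis}
Let $0\le i\le k$. Then:
\begin{enumerate}[\rm(a)]
\item The points $\omega_ig_{\ba}$ with $\ba\in S_i$ are the distinct points of
$\Omega_i$.
\item The sets $\{g_{\ba}:\ba\in S_i\}$ and $\{u_{\ba}:\ba\in S_i\}$ span the same
additive subgroup of $\Z G$.
\item $u_{\ba}\in\Delta^{\ba\cdot\bw}$ for every $\ba\in S_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The elements $1,g_j,\ldots,g_j^{p-1}$ represent the cosets of $H_j$ in
$H_{j-1}$. Now use induction on $i$.

(b) The sets $\{g^a:0\le a<p\}$ and $\{(g-1)^a:0\le a<p\}$ have the same span for
any $g\in G$. Apply this to each factor, without changing the order of the
factors.

(c) This follows from \eqref{eq:gi}.
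\end{proof}

\begin{theorem}\label{thm:order}
If $G$ has type $\bw$, then $|G|\le p^{T_p(\bw)}$.
\end{theorem}

\begin{proof}
Let $K_i$ be the kernel of the action of $G$ on $\Omega_i$. Then
\[
G=K_0\ge K_1\ge\cdots\ge K_k=1,
\]
so it is enough to show that $|K_{i-1}:K_i|\le p^{|A_i(\bw)|}$ for $1\le i\le k$.

Choose a homomorphism $\lambda$ from $H_{i-1}$ to the additive group of $\Fp$
with kernel $H_i$. For $x\in K_{i-1}$, define
$\varphi_x\in\Hom(\Z\Omega_{i-1},\Fp)$ by
\[
\varphi_x(\omega_{i-1}g)\define\lambda(gxg^{-1})\qquad(g\in G).
\]
This is well defined, because $gxg^{-1}\in K_{i-1}\le H_{i-1}$ and $\lambda$ is
invariant under conjugation by $H_{i-1}$. The map $x\mapsto\varphi_x$ is a
homomorphism satisfying \eqref{eq:equiv}. Its kernel consists of the elements all
of whose conjugates lie in $H_i$, and so is $K_i$.

By \eqref{eq:w}, the normal subgroup $\gamma_{w_i+1}$ lies in $H_i$, and hence in
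$K_i$. Lemma~\ref{lem:vanish} now shows that every $\varphi_x$ vanishes on
$\Z\Omega_{i-1}\Delta^{w_i}$.

By Lemma~\ref{lem:basis}, the elements $\omega_{i-1}u_{\ba}$ with
$\ba\in S_{i-1}$ span $\Z\Omega_{i-1}$, and those with $\ba\cdot\bw\ge w_i$ lie
in $\Z\Omega_{i-1}\Delta^{w_i}$. Thus $\varphi_x$ is determined by the values
$\varphi_x(\omega_{i-1}u_{\ba})$ with $\ba\in A_i(\bw)$. There are at most
$p^{|A_i(\bw)|}$ possibilities for these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
By Proposition~\ref{prop:permred} and Theorem~\ref{thm:order}, the order of a
transitive group of degree $n$ and class at most $c$ divides
$\prod_{p\mid n}p^{M_p(k_p,c)}$.

For each prime divisor $p$ of $n$, choose a type $\bw_p$ at which $M_p(k_p,c)$ is
attained. The direct product of the groups $P(\bw_p)$ acts faithfully and
transitively on $\prod_p\Fp^{k_p}$. By Lemma~\ref{lem:P}, it has class at most
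$c$ and the required order.
\end{proof}

For linear groups we need an estimate over $\Z$ rather than over $\Fp$. Call a
nonzero vector in $\N_0^k$ \emph{semi-reduced} if all its entries are less than
$p$, except possibly the last nonzero one. For $e\ge1$, put
\[
B(\bw,e)\define\{\ba:\ba\text{ is semi-reduced and }\ba\cdot\bw<e\}.
\]

\begin{theorem}\label{thm:lattice}
If $G$ has type $\bw$ and $e\ge1$, then
\[
|\Z\Omega\Delta:\Z\Omega\Delta^{e}|\le p^{|B(\bw,e)|}.
\]
\end{theorem}

\begin{proof}
Put $Q_i=\Z\Omega_i\Delta/\Z\Omega_i\Delta^e$. Then $Q_0=0$, and we must bound
$|Q_k|$.

Let $1\le i\le k$, and let $N$ be the kernel of the natural map
$\Z\Omega_i\to\Z\Omega_{i-1}$. This map sends $\Z\Omega_i\Delta^j$ onto
$\Z\Omega_{i-1}\Delta^j$ for every $j$, and $N\subseteq\Z\Omega_i\Delta$. It
therefore induces a surjection $Q_i\to Q_{i-1}$ whose kernel is the image of $N$
in $Q_i$.

The fibre of $\Omega_i$ over $\omega_{i-1}$ is
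$\{\omega_i,\omega_ig_i,\ldots,\omega_ig_i^{p-1}\}$, and $g_i$ permutes it
cyclically. Let $Y$ be the group of integer combinations of these $p$ points with
coefficient sum zero. Thus
\begin{equation}\label{eq:Y}
Y=\omega_i\,\Z\langle g_i\rangle\,(g_i-1).
\end{equation}
As a module for $\langle g_i\rangle$, the group $Y$ is isomorphic to $\Z[\zeta]$,
where $g_i$ acts as multiplication by a primitive $p$th root of unity $\zeta$.
Since $\zeta-1$ has norm $\pm p$,
\begin{equation}\label{eq:index}
|Y:Y(g_i-1)^j|=p^{j}\quad\text{for all }j\ge0.
\end{equation}

An element of $\Z\Omega_i$ lies in $N$ if and only if its coefficients have sum
zero on each fibre. Hence
\begin{align*}
N&=\sum_{\bb\in S_{i-1}}Yg_{\bb}&&\text{[by Lemma~\ref{lem:basis}(a)]}\\
&=\sum_{\bb\in S_{i-1}}Yu_{\bb}&&\text{[by Lemma~\ref{lem:basis}(b)].}
\end{align*}

For $\bb\in S_{i-1}$, let $j(\bb)$ be the number of integers $t\ge1$ with
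$tw_i+\bb\cdot\bw<e$. Then $(j(\bb)+1)w_i+\bb\cdot\bw\ge e$, and so
\begin{align*}
Y(g_i-1)^{j(\bb)}u_{\bb}
&\subseteq\Z\Omega_i(g_i-1)^{j(\bb)+1}u_{\bb}&&\text{[by \eqref{eq:Y}]}\\
&\subseteq\Z\Omega_i\Delta^{e}&&\text{[by \eqref{eq:gi} and Lemma~\ref{lem:basis}(c)].}
\end{align*}
By \eqref{eq:index}, the image of $Yu_{\bb}$ in $Q_i$ has order at most
$p^{j(\bb)}$. It follows that
\[
\log_p|Q_i|\le\log_p|Q_{i-1}|+\sum_{\bb\in S_{i-1}}j(\bb).
\]
The last sum counts the vectors $\bb+t\be_i$ of weight less than $e$, with
$\bb\in S_{i-1}$ and $t\ge1$. These are the members of $B(\bw,e)$ whose last
nonzero entry is in position $i$. Summing over $i$ gives the result.
\end{proof}

\section{Irreducible nilpotent groups: the index of the centre}

Every semi-reduced vector arises in exactly one way from a nonzero reduced vector
$\ba$ by adding $j(p-1)$ to the last nonzero entry, for some $j\ge0$. If
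$|\ba|<c$, then the number of $j\ge0$ with $|\ba|+j(p-1)<c$ is
$\lceil(c-|\ba|)/(p-1)\rceil$. Thus \eqref{eq:L} can be written as
\begin{equation}\label{eq:LB}
L_p(k,c)=k+|B(\one,c)|.
\end{equation}

Among all types, $\one$ has the smallest value of $T_p(\bw)$ and the largest set
$B(\bw,c)$. The next lemma shows that the second effect prevails.

\begin{lemma}\label{lem:inj}
If $\bw$ is a type of length $k$ with $w_k\le c-1$, then
\[
T_p(\bw)+|B(\bw,c)|\le k+|B(\one,c)|.
\]
The inequality is strict unless $\bw=\one$.
\end{lemma}

\begin{proof}
Since degree is at most weight, $B(\bw,c)\subseteq B(\one,c)$. The number
$T_p(\bw)-k$ counts the pairs $(i,\ba)$ with $\mathbf 0\ne\ba\in A_i(\bw)$. To
such a pair we assign the vector
\[
\ba'\define\ba+(c-w_i)\be_i.
\]
Since $c-w_i\ge1$ and $a_i=\cdots=a_k=0$, this vector is semi-reduced and its
last nonzero entry is in position $i$. In particular, it determines the pair.
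Furthermore,
\begin{align*}
|\ba'|&\le(w_i-1)+(c-w_i)<c&&\text{[because $|\ba|\le\ba\cdot\bw<w_i$],}\\
\ba'\cdot\bw&\ge1+w_i(c-w_i)\ge c&&\text{[because $\ba\ne\mathbf0$ and $1\le w_i\le c-1$].}
\end{align*}
So we have an injection from the set of pairs into
$B(\one,c)\setminus B(\bw,c)$, which proves the inequality.

If $w_k\ge2$, then $(c-1)\be_k$ lies in $B(\one,c)\setminus B(\bw,c)$. It is not
in the image, because every $\ba'$ has at least two nonzero entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}{\rm(a)}]
The function $L_p(k,c)$ is nondecreasing in $k$. By Lemma~\ref{lem:field}, we may
therefore suppose that $F$ is algebraically closed, and then that $Z(G)=F^{*}$.
By Proposition~\ref{prop:linred}(c), we may suppose further that $n=p^k$ with
$k\ge1$, and that $G/F^{*}$ is a finite $p$-group.

Let $\Omega$ and $D$ be as in Proposition~\ref{prop:linred}. Since
$\gamma_c(G)\le Z(G)\le D$, the transitive $p$-group $G/D$ has class at most
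$c-1$. Its type $\bw$ thus satisfies $w_k\le c-1$. Now
\begin{align*}
\log_p|G:Z(G)|&=\log_p|G:D|+\log_p|D:F^{*}|\\
&\le T_p(\bw)+\log_p|D:F^{*}|&&\text{[by Theorem~\ref{thm:order}]}\\
&\le T_p(\bw)+\log_p|\Z\Omega\Delta:\Z\Omega\Delta^c|
&&\text{[by Proposition~\ref{prop:linred}(b)]}\\
&\le T_p(\bw)+|B(\bw,c)|&&\text{[by Theorem~\ref{thm:lattice}]}\\
&\le L_p(k,c)&&\text{[by Lemma~\ref{lem:inj} and \eqref{eq:LB}].}
\end{align*}
As $|G:Z(G)|$ is a power of $p$, it divides $p^{L_p(k,c)}$.
\end{proof}

\begin{remark}
If equality holds in the last display, then $\bw=\one$ by Lemma~\ref{lem:inj},
and so $G/D$ is regular and abelian. Thus, over an algebraically closed field, an
extremal group of degree $p^k$ is metabelian and has an abelian normal subgroup
of index $p^k$.
\end{remark}

To show that the bound is attained, we need to know that
Theorem~\ref{thm:lattice} is sharp for regular elementary abelian groups. This
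is a known calculation (see \cite{Pa79}, and \cite{TZ12} for the dual statement).
We give the short proof.

\begin{lemma}\label{lem:elem}
If $\Delta$ is the augmentation ideal of an elementary abelian group $E$ of order
$p^k$, then $|\Delta:\Delta^c|=p^{|B(\one,c)|}$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:lattice}, applied to the regular action, gives the upper bound.

Let $g_1,\ldots,g_k$ be a basis of $E$, and put $y_i=g_i-1$. The monomials
$y^{\ba}$ with $\ba$ reduced and nonzero form a $\Z$-basis of $\Delta$. Let $I_d$
be the span of the elements $p^jy^{\ba}$ with $\ba$ reduced and nonzero and
$|\ba|+j(p-1)\ge d$. Then $I_1=\Delta$, and $|\Delta:I_c|=p^{|B(\one,c)|}$ by the
count preceding \eqref{eq:LB}.

We claim that $I_dy_i\subseteq I_{d+1}$. Consider one of the elements
$p^jy^{\ba}$ spanning $I_d$. If $a_i<p-1$, then its product with $y_i$ is one of
the elements spanning $I_{d+1}$. If $a_i=p-1$, we use the relation
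\[
y_i^p=-\sum_{l=1}^{p-1}\binom{p}{l}y_i^{l}.
\]
It expresses the product as an integer combination of elements $p^{j+1}y^{\bb}$,
with $\bb$ reduced and nonzero and $|\bb|\ge|\ba|-(p-2)$. These lie in $I_{d+1}$,
and the claim follows.

Hence each $I_d$ is an ideal and $I_d\Delta\subseteq I_{d+1}$. Thus
$\Delta^c\subseteq I_c$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}{\rm(b)}]
Suppose first that $n=p^k$. Index the standard basis of $F^n$ by an elementary
abelian group $E$ of order $p^k$, and let $E$ act regularly by permutation
matrices. As before, a diagonal matrix $x$ corresponds to an element $\varphi_x$
of $\Hom(\Z E,F^{*})$. For $j\ge0$, let $D_j$ be the group of diagonal matrices
$x$ for which $\varphi_x$ is trivial on $\Delta^j$. Then $D_0=1$ and $D_1=F^{*}$,
and $E$ normalizes every $D_j$. Put
\[
G\define D_c\rtimes E.
\]

By \eqref{eq:comm}, $[D_j,G]\le D_{j-1}$ for $1\le j\le c$. The group $G/D_{c-1}$
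is generated by a central subgroup and the image of $E$, and so is abelian.
Hence $\gamma_2(G)\le D_{c-1}$, and $\gamma_{c+1}(G)\le D_0=1$.

The diagonal matrices given by the characters of $E$ lie in $D_2\le D_c$. They
separate the basis vectors, because the characteristic of $F$ is not $p$. Every
$G$-invariant subspace is therefore spanned by basis vectors, and since $E$ is
transitive on these, $G$ is irreducible.

Since $\Z E=\Z\oplus\Delta$, we have
$D_c/F^{*}\cong\Hom(\Delta/\Delta^c,F^{*})$. By Lemma~\ref{lem:elem} and
\eqref{eq:LB},
\[
|G:Z(G)|=p^k\,|\Delta:\Delta^c|=p^{L_p(k,c)}.
\]

To obtain a finite group, let $p^m$ be the exponent of $\Delta/\Delta^c$, and
replace $D_c$ by its subgroup of matrices whose diagonal entries are $p^m$th
roots of unity. Every element of $D_c$ has a scalar multiple in this subgroup, so
irreducibility and the index of the centre are unaffected.

For general $n$, take the Kronecker product of the groups just constructed for
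the prime powers $p^{k_p}$. It is irreducible and of class at most $c$, and its
central quotient is the direct product of the central quotients of the factors.
\end{proof}

\section{The function $M_p(k,c)$}

This section is combinatorial. We first locate the maximum in \eqref{eq:M}, and
then prove the estimate that is needed for Corollary~\ref{cor:Dixon}. Since
$M_p(k,1)=k$, we suppose that $c\ge2$.

Let $N_p(d,c)$ be the number of reduced vectors in $\N_0^d$ of degree less than
$c$. If $\bw$ consists of $d$ entries equal to $1$ followed by $k-d$ entries equal
to $c$, then
\begin{equation}\label{eq:two}
T_p(\bw)=d+(k-d)N_p(d,c).
\end{equation}

\begin{lemma}\label{lem:compress}
Let $\bw$ be a type of length $k$ with $w_k=c$. Suppose that exactly $d$ of its
entries are less than $c$, and that exactly $s$ are equal to $1$. If $p\ge c$ or
$s\ge2c$, then
\[
T_p(\bw)\le d+(k-d)N_p(d,c).
\]
\end{lemma}

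\begin{proof}
The case $d=0$ is covered by \eqref{eq:two}, so let $d\ge1$. Put
$\bw'=(w_1,\ldots,w_d)$, and let $C$ be the set of reduced vectors
$\ba\in\N_0^d$ with $\ba\cdot\bw'<c$. Then
\[
T_p(\bw)=T_p(\bw')+(k-d)|C|.
\]
Since $k-d\ge1$ and $|C|\le N_p(d,c)$, it suffices to prove that
\begin{equation}\label{eq:goal}
T_p(\bw')+|C|\le d+N_p(d,c).
\end{equation}

If $p\ge c$, then all vectors of degree less than $c$ are reduced. In this case
\eqref{eq:goal} is Lemma~\ref{lem:inj} for the type $\bw'$, with the zero vector
counted on both sides.

Now suppose that $s\ge2c$. Let $X_j$ be the set of reduced vectors of degree $j$
in $\N_0^s$. Counting the pairs $(\ba,\ba+\be_l)$ with $\ba\in X_j$ and $a_l=0$
gives
\[
(s-j)|X_j|\le(j+1)|X_{j+1}|.
\]
So there are injections $X_j\to X_{j+1}$ for all $j<c$. By applying them to the
first $s$ coordinates, we obtain an injective map $\psi$ on the reduced vectors
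of degree less than $c$ in $\N_0^d$. It takes reduced values, raises both degree
and weight by $1$, and leaves the other coordinates unchanged.

If $\mathbf0\ne\ba\in A_i(\bw')$, then $i>s$. To the pair $(i,\ba)$ we assign
\[
\psi^{\,c-1-w_i}(\ba)+\be_i.
\]
This vector is reduced and has its last nonzero entry in position $i$, so it
determines the pair. Its degree is at most $(w_i-1)+(c-1-w_i)+1=c-1$. Its weight
is at least $1+(c-1-w_i)+w_i=c$, so it is not in $C$. Hence
$T_p(\bw')-d\le N_p(d,c)-|C|$, which is \eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{thm:M}
Let $c\ge2$ and $k\ge1$. Then:
\begin{enumerate}[\rm(a)]
\item If $p\ge c$, then $M_p(k,c)$ is given by \eqref{eq:closed}.
\item For every prime $p$,
\[
M_p(k,c)=\frac{(c-1)^{c-1}}{c^{c}\,(c-1)!}\,k^{c}+O(k^{c-1}),
\]
where the implied constant depends only on $c$.
\item If $k$ is sufficiently large in terms of $c$, then for every prime $p$,
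\[
M_p(k,c)=\max_{0\le d<k}\{d+(k-d)N_p(d,c)\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Raising $w_k$ to $c$ can only enlarge $A_k(\bw)$, and does not affect the other
sets $A_i(\bw)$. So the maximum in \eqref{eq:M} is attained at a type with
$w_k=c$.

(a) Here $N_p(d,c)=\binom{d+c-1}{c-1}$. By \eqref{eq:two} and
Lemma~\ref{lem:compress}, $M_p(k,c)$ is the maximum of $d+h(d)$ over $0\le d<k$,
where $h(d)=(k-d)\binom{d+c-1}{c-1}$. We have
\[
h(d+1)-h(d)=\binom{d+c-1}{c-1}\,\frac{(c-1)k-c(d+1)}{d+1}.
\]
This integer is nonnegative if $d+1\le(c-1)k/c$, and is at most $-1$ otherwise.
Hence $d+h(d)$ attains its maximum at
$d=\lfloor(c-1)k/c\rfloor=k-\lceil k/c\rceil$.

(b) The function $M_p(k,c)$ is nondecreasing in $p$, so it is bounded above by
the right-hand side of \eqref{eq:closed}. Counting vectors with entries $0$ and
$1$ shows that $N_p(d,c)\ge\binom{d}{c-1}$. Taking $d=k-\lceil k/c\rceil$ in
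\eqref{eq:two}, we obtain
\[
\left\lceil\frac kc\right\rceil\binom{d}{c-1}\le M_p(k,c)\le
d+\left\lceil\frac kc\right\rceil\binom{d+c-1}{c-1}.
\]
Both bounds have the stated form.

(c) Take a maximizing type $\bw$ with $w_k=c$, and let $s$ be the number of its
entries equal to $1$. By \eqref{eq:two} and Lemma~\ref{lem:compress}, it is enough
to show that $s\ge2c$.

Suppose that $s<2c$. For a vector of weight less than $c$ there are then at most
$c^{2c}$ choices of the first $s$ entries. The remaining entries have sum at most
$(c-1)/2$, so there are at most $(k+1)^{(c-1)/2}$ choices for them. Thus
\[
T_p(\bw)\le k\,c^{2c}(k+1)^{(c-1)/2}.
\]
Since $(c+1)/2<c$, this contradicts (b) when $k$ is large.
\end{proof}

\begin{remark}
Some condition on $k$ is needed in Theorem~{\rm\ref{thm:M}(c)}. For $p=2$, $k=3$
and $c=4$, the largest value of \eqref{eq:two} is $6$, whereas
$T_2(1,2,4)=7$.
\end{remark}

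We turn to Corollary~\ref{cor:Dixon}. Since $|A_i(\bw)|\le p^{i-1}$, we always
have
\begin{equation}\label{eq:Sylow}
M_p(k,c)\le\frac{p^k-1}{p-1}.
\end{equation}

\begin{proposition}\label{prop:two}
If $c<2^j$, then $M_2(k,c)\le2^k-2^{k-j}$ for all $k\ge1$.
\end{proposition}

\begin{proof}
For $k\le j$ this follows from \eqref{eq:Sylow}. Let $k>j$, and put $t=k-j-1$.
Suppose that some type $\bw$ with $w_k\le c$ has $T_2(\bw)>2^k-2^{t+1}$. The
nonnegative integers $\delta_i=2^{i-1}-|A_i(\bw)|$ then satisfy
\begin{equation}\label{eq:def}
\delta_1+\cdots+\delta_k<2^{t+1}-1.
\end{equation}
For $0\le r<i$ we have the implication
\begin{equation}\label{eq:star}
\delta_i<2^r\ \Longrightarrow\ w_i>w_{r+1}+\cdots+w_{i-1}.
\end{equation}
Indeed, if the conclusion fails, then none of the $2^r$ reduced vectors with
$a_{r+1}=\cdots=a_{i-1}=1$ and $a_i=\cdots=a_k=0$ lies in $A_i(\bw)$.

We shall show that
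\begin{equation}\label{eq:double}
w_{t+1+m}\ge2^m\quad\text{for }0\le m\le j.
\end{equation}
Taking $m=j$ will give the contradiction $w_k>c$. The case $m=0$ is trivial. If
$\delta_i<2^t$ for all $i\ge t+2$, then \eqref{eq:double} follows by induction
from \eqref{eq:star} with $r=t$.

Suppose then that $\delta_l\ge2^t$ for some $l\ge t+2$. By \eqref{eq:def}, there
is only one such $l$. If $w_{t+1}=1$, then
$\delta_1+\cdots+\delta_{t+1}=2^{t+1}-1-(t+1)$, which contradicts \eqref{eq:def}
because $\delta_l\ge2^t\ge t+1$. Hence $w_{t+1}\ge2$.

If $l=t+2$, then the preceding induction goes through, the step $m=1$ being
supplied by $w_{t+2}\ge w_{t+1}\ge2$.

If $l>t+2$, then \eqref{eq:star} gives $w_{t+2}>w_{t+1}$, so that
$w_{t+2}\ge3$. By \eqref{eq:def}, every $\delta_i$ is less than $2^{t+1}$. For
$m\ge2$, induction and \eqref{eq:star} with $r=t+1$ now give
\[
w_{t+1+m}>3+(2^2+\cdots+2^{m-1})=2^m-1.
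\]
This proves \eqref{eq:double} in every case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Dixon}]
Write $q=2^j$ and $\theta=1-1/q$. Then $j\ge2$ and $\theta\ge3/4$. A permutation
group embeds in the direct product of its transitive constituents, and a product
of integers greater than $1$ is at least their sum. By Theorem~\ref{thm:perm}, it
is therefore enough to show that
\[
p^{M_p(k,c)}\le2^{\theta p^k}
\]
for all primes $p$ and all $k\ge1$.

For $p=2$ this is Proposition~\ref{prop:two}. For $p\ge5$ it follows from
\eqref{eq:Sylow}, because $p^{1/(p-1)}\le5^{1/4}<2^{3/4}$. For $p=3$ and $j\ge3$
it follows in the same way, because $3^{1/2}<2^{7/8}$.

There remains the case $p=3$ and $c\le3$. Here the vectors in $A_i(\bw)$ have
degree at most $2$, so $|A_i(\bw)|\le\binom{i+1}{2}$. Thus
\[
M_3(k,c)\le\binom{k+2}{3}\le\frac49\cdot3^k.
\]
The second inequality holds for $k=1$ and $k=2$, and from then on the binomial
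coefficient grows by a factor $(k+3)/k<3$ at each step. Since $3^{4/9}<2^{3/4}$,
the bound follows.

Finally, take $p=2$ and $\bw=(1,2,\ldots,2^{j-1})$. By Lemma~\ref{lem:P}, the
group $P(\bw)$ has degree $q$, order $2^{q-1}$ and class at most $q/2\le c$. If
$q$ divides $n$, then the direct product of $n/q$ copies of it has degree $n$ and
order $2^{n-n/q}$.
\end{proof}

\section{Two illustrative examples}

We first consider transitive groups of degree $16$ and class at most $3$. Here
$p=2$, $k=4$ and $c=3$. The types with $w_1=1$ and $w_4=3$ are as follows.
\[
\begin{array}{c|c|c}
\bw&|A_1(\bw)|,\ldots,|A_4(\bw)|&T_2(\bw)\\ \hline
(1,1,1,3)&1,\ 1,\ 1,\ 7&10\\
(1,1,2,3)&1,\ 1,\ 3,\ 5&10\\
(1,1,3,3)&1,\ 1,\ 4,\ 4&10\\
(1,2,2,3)&1,\ 2,\ 2,\ 4&9\\
(1,2,3,3)&1,\ 2,\ 3,\ 3&9\\
(1,3,3,3)&1,\ 2,\ 2,\ 2&7
\end{array}
\]
The types with $w_1\ge2$ give at most $8$. Hence $f(16,3)=2^{10}$. This agrees
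with the computer calculation reported in \cite[Section 1]{CS14}, whereas the
general upper bound of that paper gives $2^{18}$.

Next we consider irreducible subgroups of $\GL_4(\mathbb C)$ of class at most
$3$. Here
\[
B(\one,3)=\{(1,0),\ (2,0),\ (0,1),\ (1,1),\ (0,2)\},
\]
so $\rho(4,3)=2^{2+5}=128$. Index the basis by the pairs
$(x_1,x_2)\in\{0,1\}^2$. Modulo scalars, the extremal group of Section 5 is
generated by the four translations and the diagonal matrices with entries
\[
(\sqrt{-1})^{x_1},\qquad(\sqrt{-1})^{x_2},\qquad(-1)^{x_1x_2}.
\]

One might hope to do better by using the dihedral group of order $8$ as the
permutation part. This group has type $\bw=(1,2)$, and
\[
B(\bw,3)=\{(1,0),\ (2,0),\ (0,1)\}.
\]
The permutation part gains one factor of $2$, from the vector
$(1,0)\in A_2(\bw)$. The bound for the diagonal part loses two. One of these is
the vector $(1,1)$, which Lemma~\ref{lem:inj} matches with the gain, and the other
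is $(0,2)$. So the index of the centre is then at most $64$.

\section{Open questions}

\begin{enumerate}[(1)]
\item Crestani and Spiga describe all the transitive groups of degree $p^k$ and
class at most $2$ that have order $f(p^k,2)$. Which groups attain $f(p^k,c)$ when
$c\ge3$? By Theorem~\ref{thm:order}, their types must attain the maximum in
\eqref{eq:M}.

\medskip

\item When $p<c$ and $k$ is small compared with $c$, the maximum in \eqref{eq:M}
may require entries strictly between $1$ and $c$. Is there a simple rule that
produces a maximizing type in this range?

\medskip

\item The groups in Theorem~\ref{thm:lin}(b) require roots of unity whose order
grows with $c$. What is the best bound for the index of the centre over a field
with few roots of unity, such as $\mathbb Q$ or a given finite field?
\end{enumerate}

\begin{thebibliography}{CGK17}

\bibitem[BM65]{BM65}
R. Bercov and L. Moser, \emph{On Abelian permutation groups}, Canad. Math. Bull.
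\textbf{8} (1965), 627--630.

\bibitem[CS14]{CS14}
E. Crestani and P. Spiga, \emph{On the maximum order of nilpotent transitive
permutation groups}, arXiv:1405.5770 (2014).

\bibitem[CGK17]{CGK17}
S. X. Cui, D. Gottesman and A. Krishna, \emph{Diagonal gates in the Clifford
hierarchy}, Phys. Rev. A \textbf{95} (2017), 012329.

\bibitem[Di67]{Di67}
J. D. Dixon, \emph{The Fitting subgroup of a linear solvable group}, J. Austral.
Math. Soc. \textbf{7} (1967), 417--424.

\bibitem[Je41]{Je41}
S. A. Jennings, \emph{The structure of the group ring of a $p$-group over a
modular field}, Trans. Amer. Math. Soc. \textbf{50} (1941), 175--185.

\bibitem[Ka48]{Ka48}
L. Kaloujnine, \emph{La structure des $p$-groupes de Sylow des groupes
sym\'etriques finis}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{65} (1948),
239--276.

\bibitem[Kw88]{Kw88}
M. Kawski, \emph{Nilpotent Lie algebras of vectorfields}, J. Reine Angew. Math.
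\textbf{388} (1988), 1--17.

\bibitem[Pa79]{Pa79}
I. B. S. Passi, \emph{Group Rings and Their Augmentation Ideals}, Lecture Notes
in Math. \textbf{715}, Springer, Berlin, 1979.

\bibitem[Su52]{Su52}
D. A. Suprunenko, \emph{Irreducible nilpotent matrix groups of prime degree}
(Russian), Mat. Sb. (N.S.) \textbf{31(73)} (1952), 353--358.

\bibitem[Su54]{Su54}
D. A. Suprunenko, \emph{On irreducible nilpotent matrix groups} (Russian), Mat.
Sb. (N.S.) \textbf{35(77)} (1954), 501--512.

\bibitem[Su55]{Su55}
D. A. Suprunenko, \emph{On a property of nilpotent matrix groups} (Russian), Izv.
Akad. Nauk SSSR Ser. Mat. \textbf{19} (1955), 273--274.

\bibitem[Su76]{Su76}
D. A. Suprunenko, \emph{Matrix Groups}, Transl. Math. Monographs \textbf{45},
Amer. Math. Soc., Providence, RI, 1976.

\bibitem[TZ12]{TZ12}
T. Tao and T. Ziegler, \emph{The inverse conjecture for the Gowers norm over
finite fields in low characteristic}, Ann. Comb. \textbf{16} (2012), 121--188.

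\bibitem[Za83]{Za83}
K. Kh. Zakir'yanov, \emph{Index of the center of an irreducible nilpotent linear
group over an algebraically closed field}, Mat. Zametki \textbf{34} (1983),
171--178; English transl., Math. Notes \textbf{34} (1983), 568--572.

\end{thebibliography}

\end{document}
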